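# Pion Current Matrix Elements in a Magnetic Field at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the vector and axial-vector pion-to-vacuum matrix elements in a uniform magnetic field through next-to-next-to-leading order in two-flavor chiral perturbation theory. The results cover neutral and charged pions and hold for arbitrary $eB/m_\pi^2$. Each correction is a polynomial in $eB$, whose chiral logarithms we determine, plus convergent integrals that contain no $\mathcal O(p^6)$ constants. The Gell-Mann–Oakes–Renner relation, and a proposed relation between the transverse amplitude and the pion dispersion law, both acquire parameter-free corrections. The weak-field limit reproduces the known two-loop sums of pion polarizabilities exactly. We apply the results to charged pion decay.

## I. Introduction

Strong magnetic fields occur in magnetars and heavy-ion collisions, and they can be imposed directly in lattice QCD. In such a field, the decay constant of the charged pion is replaced by four amplitudes: $F^{(V)}$ for the vector current and $F^{(A1)}$, $F^{(A2)}$, $F^{(A3)}$ for the axial-vector current [2,3].

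Building on earlier one-loop work [4], Adhikari and Tiburzi [1] obtained these amplitudes at next-to-leading order (NLO) in chiral perturbation theory. The amplitude $F^{(A3)}$ begins at next-to-next-to-leading order (NNLO), and they considered only its tree-level part. They also found that $F^{(V)}$ and $F^{(A1)}$ disagree with lattice data [2], and asked what higher orders would do. The recent three-flavor extension [5] again stops at NLO, while lattice results now exist at physical masses in the continuum limit [6].

The two-loop results that we know of for $eB\gtrsim m_\pi^2$ concern the condensate and thermodynamics [7]. Two-loop calculations of radiative pion decay [8] and of the polarizabilities [9–11] probe only the first or second order in the field. The closest analogue of our calculation is Toublan's study of thermal decay constants [12].

In this work, we obtain all four amplitudes at NNLO without expanding in $eB/m_\pi^2$. Two simplifications make this possible. A Ward identity removes the need for a separate two-loop self-energy, and the one non-factorizable diagram reduces to a three-parameter integral in every Landau level.

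Section II contains the calculation, the results in Eqs. (23)–(28), and the low-energy theorems that follow. Section III treats pion decay, and Sec. IV is a summary. The weak-field coefficients are derived in Appendix A and compared with known two-loop results in Appendix B.

## II. Chiral Lagrangian in a Magnetic Field

We work in the isospin limit, in infinite volume, and without dynamical photons. We write $b=eB>0$ and $\Lambda=4\pi F_\pi$, denote the zero-field pion mass by $m$, and count $b\sim m^2\ll\Lambda^2$. By charge conjugation, it suffices to consider pion charges $Q=0$ and $Q=1$.

For an on-shell pion with wave function $\psi$, the amplitudes are defined as in Ref. [1]:

$$
\begin{aligned}
\langle0|J_V^\mu|\pi\rangle&=-eF^{(V)}\tilde F^{\mu\nu}D_\nu\psi,\\
\langle0|J_A^\mu|\pi\rangle&=-\big[F^{(A1)}D^\mu-iQeF^{(A2)}F^{\mu\nu}D_\nu+e^2F^{(A3)}F^{\mu\nu}F_{\nu\rho}D^\rho\big]\psi .
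\end{aligned}\tag{1}
$$

We pass to Euclidean space and split $D_\mu\psi$ into eigenvectors $D_\alpha\psi$ of $\Omega_{\mu\nu}=[D_\mu,D_\nu]$. Their eigenvalues are $\omega_\alpha$, and their divergences are $-p_\alpha^2\psi$.

| Component $\alpha$ | $\omega_\alpha$ | $p_\alpha^2$ |
|---|---|---|
| $\parallel$ (time and field directions) | $0$ | $p_\parallel^2=P_z^2-E^2$ |
| $\perp$ (neutral pion) | $0$ | $p_\perp^2$ |
| $\uparrow$ (raises the Landau level $N$) | $b$ | $(N+1)b$ |
| $\downarrow$ (lowers it) | $-b$ | $Nb$ |

We set $p^2=\sum_\alpha p_\alpha^2$, and $p_\perp^2=(2N+1)b$ for the charged pion. The coefficients of $D_\alpha\psi$ in the axial-vector matrix element are

$$
F_\parallel=F^{(A1)},\qquad F_{\alpha}=F^{(A1)}+\omega_\alpha F^{(A2)}-b^2F^{(A3)}\quad(\alpha\neq\parallel).\tag{2}
$$

### A. Leading and Next-To-Leading Order

We use the $O(4)$ form of the Lagrangian [13], with the unit vector $U=(\sigma,\pi/F)$, the source $\chi=(M^2,0)$, and $\mathbb F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$:

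$$
\begin{aligned}
\mathcal L={}&\tfrac12F^2(\nabla U)^2-F^2\chi\cdot U-l_1(\nabla_\mu U\cdot\nabla_\mu U)^2-l_2(\nabla_\mu U\cdot\nabla_\nu U)^2-l_3(\chi\cdot U)^2\\
&+l_4\nabla_\mu\chi\cdot\nabla_\mu U-l_5\,U\cdot\mathbb F_{\mu\nu}\mathbb F_{\mu\nu}U-l_6\nabla_\mu U\cdot\mathbb F_{\mu\nu}\nabla_\nu U+\mathcal L_{\rm WZW}+\mathcal L_6 .
\end{aligned}\tag{3}
$$

The dimension is $d=4-2\epsilon$, with two transverse directions. In intermediate steps we set $F=1$, drop a factor $(4\pi)^{-d/2}$ from each loop, and rescale the $l_i$ to match. In these units $2(2l_5-l_6)=\bar l\equiv(\bar l_6-\bar l_5)/3$.

Keeping up to three pion fields in the $l_i$ terms, the axial-vector current is

$$
\begin{aligned}
A_\mu={}&\sigma D_\mu\pi-\pi\partial_\mu\sigma+l_4M^2D_\mu\pi-4l_1(D_\nu\pi\cdot D_\nu\pi)D_\mu\pi-4l_2(D_\mu\pi\cdot D_\nu\pi)D_\nu\pi\\
&+4l_5\Omega_{\mu\nu}D_\nu(\sigma\pi)-2l_6\sigma\Omega_{\mu\nu}D_\nu\pi+2l_6D_\nu(\partial_\mu\sigma D_\nu\pi-\partial_\nu\sigma D_\mu\pi).
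\end{aligned}\tag{4}
$$

A pion of charge $q$ has the propagator [14]

$$
G(x,y)=\Phi(x,y)^q\int_0^\infty ds\,s^{\epsilon-1}w\;e^{-M^2s-(c_\parallel z_\parallel^2+c_\perp z_\perp^2)/4},\qquad z=x-y .\tag{5}
$$

Here $\Phi$ is the Schwinger phase and $c_\parallel=1/s$. A charged line has $w=b/\sinh bs$ and $c_\perp=b\coth bs$, while a neutral line has $w=c_\perp=1/s$. At coincident points, $\langle\pi\pi\rangle=g$, $\langle\pi D_\mu\pi\rangle=0$, and $\langle D_\mu\pi D_\nu\pi\rangle=T_{\mu\nu}+\frac12\Omega_{\mu\nu}g$, where

$$
\{g,\,T_\alpha\}=\int_0^\infty ds\,s^{\epsilon-1}w\,e^{-M^2s}\,\{1,\tfrac12c_\alpha\}.\tag{6}
$$

These are diagonal isospin matrices. We write $t=\operatorname{tr}g$, use $g_0$ for the neutral entry, and let an unlabeled $g$ or $T_\alpha$ refer to the external pion. A bar on a loop function denotes its field-dependent part. In particular, the charged tadpole gives

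$$
\bar g=b\,\mathcal I(m^2/b),\qquad \mathcal I(z)=2\ln\Gamma\big(\tfrac{1+z}{2}\big)+z\big(1-\ln\tfrac z2\big)-\ln2\pi .
$$

Write the off-shell, one-particle irreducible current vertex as $(f_\alpha+l_4M^2)D_\alpha\psi$, and let $K$ be the inverse pion propagator. Under a local axial rotation, $\delta\pi$ is proportional to $\sigma$. Invariance therefore gives $\sigma\,\delta S/\delta\pi=-D_\mu A_\mu+M^2\mathcal P$, where $\mathcal P$ is the pseudoscalar density. The $l_4$ terms cancel on the right-hand side, and the anomaly vanishes because $\mathbf E\cdot\mathbf B=0$. Correlating this identity with one pion field yields

$$
\langle\sigma\rangle K=\sum_\alpha p_\alpha^2f_\alpha+M^2f_P,\qquad f_P=1+2l_3M^2\big(1-\tfrac12t-g\big)+\dots\tag{7}
$$

Throughout, dots denote tree-level polynomials of NNLO.

The $f_\alpha$ first depend on momentum at NNLO. The residue of $K^{-1}$ in $p_\parallel^2$ then gives

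$$
F_\alpha=(f_\alpha+l_4M^2)\sqrt{\frac{\langle\sigma\rangle}{f_\parallel+\mathcal D}},\qquad \mathcal D=\sum_\alpha p_\alpha^2\frac{\partial f_\alpha}{\partial p_\parallel^2}+\dots\tag{8}
$$

At NLO, $\langle\sigma\rangle=1-t/2$ and $f_\alpha=1-t/2+g+\bar l\omega_\alpha$. Equations (7) and (8) then reproduce the masses and axial-vector amplitudes of Ref. [1]. They also give the tadpole of the dressed propagator,

$$
\mathfrak g_a=g_a-g_a^2+\Big[M^2\big(\tfrac12t-g_a\big)+2l_3M^4+q_a^2\,\bar l\,b^2\Big]\frac{\partial g_a}{\partial M^2}.\tag{9}
$$

### B. Next-To-Next-To-Leading Order

#### 1. Factorizable Diagrams

The four-pion vertex is $\frac18\pi^2(M^2-\partial^2)\pi^2$. With one leg replaced by $\psi$, it becomes

$$
\tfrac12\pi^2\big[\psi\cdot(M^2-D^2)\pi+p^2\,\psi\cdot\pi-2D_\nu\psi\cdot D_\nu\pi\big].\tag{10}
$$

Contract all three pion fields with the cubic current $-\frac12(\pi^2D_\mu\pi-\pi\partial_\mu\pi^2)$. The first term of Eq. (10) collapses a propagator and adds $\frac12\operatorname{tr}g^2-g^2$ to $f_\alpha$. The other two terms define the sunset contribution $H_\alpha$.

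The quintic current $-\frac18[(\pi^2)^2D_\mu\pi-2\pi\,\pi^2\partial_\mu\pi^2]$ adds $-\frac18t^2-\frac14\operatorname{tr}g^2+\frac12gt+g^2$. Including the single tadpoles of Eq. (4), we find

$$
\begin{aligned}
\langle\sigma\rangle&=1-\tfrac12\operatorname{tr}\mathfrak g-\tfrac18t^2-\tfrac14\operatorname{tr}g^2,\\
f_\alpha&=1-\tfrac12\operatorname{tr}\mathfrak g+\mathfrak g-\tfrac18t^2+\tfrac14\operatorname{tr}g^2+\tfrac12gt+\bar l\omega_\alpha\big(1-\tfrac12t-g\big)+W_\alpha+H_\alpha+\dots,\\
W_\alpha&=-4l_1\big(2T_\alpha+\omega_\alpha g-M^2t\big)-4l_2\big(\operatorname{tr}T_\alpha+T_\alpha-M^2g-\tfrac12\omega_\alpha g\big).
\end{aligned}\tag{11}
$$

The explicit double tadpoles cancel in the product $\langle\sigma\rangle f_\parallel$, and Eq. (8) becomes

$$
F_\parallel^2=1-(\operatorname{tr}\mathfrak g-\mathfrak g)+l_4M^2(2-t)+W_\parallel+H_\parallel-\mathcal D+\dots,\tag{12}
$$

$$
F_\alpha/F_\parallel=1+\bar l\omega_\alpha(1-2g-l_4M^2)+W_\alpha-W_\parallel+H_\alpha-H_\parallel+\dots\tag{13}
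$$

#### 2. Sunset Diagram

Give the three lines proper times $s_i$ and charges $q_i$, and define

$$
\Delta=s_1s_2+s_2s_3+s_3s_1,\qquad S=s_1s_2s_3/\Delta,\qquad C_\alpha=\sum_ic_{i\alpha}.
$$

At fixed $s_i$, the product of propagators is $\Phi^Q$ times a Gaussian in $z$. This kernel is diagonal in momentum or Landau level, with eigenvalue

$$
\mathcal K=\Delta^{\epsilon-1}w_1w_2w_3\,e^{-M^2\sum_i s_i-Sp_\parallel^2}\,\lambda(C_\perp),\qquad
\lambda(C)=\begin{cases}e^{-p_\perp^2/C}/C,&Q=0,\\[3pt](C-b)^N/(C+b)^{N+1},&Q=1.\end{cases}\tag{14}
$$

For $Q=1$, this follows by writing $C=b\coth b\tau$ and recognizing the Landau heat kernel at time $\tau$.

Let $\kappa_i=c_i+\Omega_i$, with eigenvalues $c_{i\alpha}+\omega_i$, and let $R_i=\kappa_i/\sum_j\kappa_j$. On line $i$, the derivative $D_x$ produces $-\frac12\kappa_iz$ and $D_y$ produces $\frac12\kappa_i^Tz$. A derivative of a single line is thus $R_i$ or $R_i^T$ times a derivative of the whole kernel.

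When $D_x$ acts on line $j$ and $D_y$ on line 3, this replacement leaves a remainder $\frac12(\delta_{j3}-R_j)\kappa_3$ from differentiating $z$. Moving $D_\alpha$ to the left of the kernel costs a factor $(C_\alpha-\omega_\alpha)/(C_\alpha+\omega_\alpha)$, by Eq. (14). After an integration by parts in $y$, the coefficient of $D_\alpha\psi$ in

$$
\int_yD_x^{(j)}\,G_1G_2\big[p^2G_3\psi-2(D_yG_3)\cdot D\psi\big]
$$

is therefore

$$
\int d^3s\,\mathcal K\Big[R_{j\alpha}(p^2-2P)-(\delta_{j3}-R_{j\alpha})R_{3\alpha}(C_\alpha-\omega_\alpha)\Big],\qquad P=\sum_\beta p_\beta^2R_{3\beta}.\tag{15}
$$

The cubic current and the vertex together supply $\frac14(2D^{(j)}-D)$, where line $j$ carries the free isospin index. There are two types of contraction:

- For $j=3$, the multiplicity is 2 and the charges are $(q,-q,Q)$, summed over $q=0,\pm1$.
- For $j=1$, the multiplicity is 4 and the charges are $(Q,-Q,Q)$.

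With three charged lines, the two types add to $-2D^{(2)}$. We symmetrize over the two positive lines and relabel the negative line as line 3. With $R_\alpha\equiv R_{3\alpha}$, every channel then has the same form:

$$
H_\alpha=\sum n\int d^3s\,\mathcal K\Big\{-2R_\alpha P-R_\alpha(1-R_\alpha)(C_\alpha-\omega_\alpha)+\eta\big[(R_\alpha-\tfrac12)p^2+P\big]\Big\}.\tag{16}
$$

The sum runs over the channels below. We omit the field-independent channel $(0,0,0)$.

| $Q$ | $(q_1,q_2,q_3)$ | $n$ | $\eta$ |
|---|---|---|---|
| 0 | $(+,-,0)$ | 2 | 1 |
| 1 | $(0,0,+)$ | 1 | 1 |
| 1 | $(+,+,-)$ | 1 | 0 |

All $R_{i\alpha}$ lie between 0 and 1. With $\mu_i^2=M^2+|q_i|b$, the Cauchy–Schwarz inequality gives $\sum_is_i\mu_i^2\ge S(\sum_i\mu_i)^2$. The integral thus converges at large $s_i$ whenever $-p_\parallel^2<(\sum_i\mu_i)^2$. We use each loop formula only below its threshold. This includes, for every $b$, the lowest Landau level and the neutral pion with $p_\perp=0$.

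#### 3. Renormalization

Let a hat denote subtraction of the Taylor polynomial of degree two in $b$, at fixed $p^2$ and $p_\perp^2/b$. Under $s_i\to\tau s_i$, the integral in Eq. (16) behaves as $\int d\tau/\tau^3$. The hat supplies a factor $(b\tau)^3$ and removes this overall divergence.

Subdivergences remain in the three corners $s_i=u\rho$, $s_j=\bar u\rho$, $\rho\to0$, where $\bar u=1-u$ and $s_k=s$ is fixed. There the integrand is $\rho^{\epsilon-3}$ times a function smooth in $\rho$ and in $u\in[0,1]$. We have $R_i\to\bar u$, $R_j\to u$, $R_k\to0$, and

$$
\begin{aligned}
\mathcal K&=\rho^{\epsilon-2}s^{\epsilon-1}w_ke^{-M^2s}\Big\{1-\rho\Big[M^2+u\bar u\Big(p^2+\frac{1-\epsilon}{s}+c_{k\perp}\Big)\Big]+\mathcal O(\rho^2)\Big\},\\
R_iR_j(C-\omega)&=\rho^{-1}+u\omega_i+\bar u\omega_j-u\bar u(c_k+3\omega)+\mathcal O(\rho),\\
R_iR_k(C-\omega)&=\bar u(c_k+\omega_k)+\mathcal O(\rho).
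\end{aligned}\tag{17}
$$

An integration by parts in $s$ replaces $(1-\epsilon)/s+c_{k\perp}$ by $-M^2$, exactly in $d$ dimensions. Now integrate the coefficient of $\rho^{\epsilon-2}$ over $u$ and $s$. Multiplied by $\mathcal K$, the last two lines of Eq. (17) give, respectively,

$$
-\tfrac13T_k-\tfrac16(5M^2+p^2+3\omega_k)g_k\qquad\text{and}\qquad T_k+\tfrac12\omega_kg_k .
$$

Summing over corners and channels, the field-dependent residue is

$$
\mathcal C_\alpha=-\tfrac83(1+Q)\bar T_\alpha+\big[\tfrac53(2-Q)M^2-\tfrac32Q\,p^2\big]\bar g .\tag{18}
$$

Let $\varphi_\alpha$ be the full integrand of Eq. (16) at $\epsilon=0$. Let $\varphi_{\alpha,k}^{(3)}$ and $\varphi_{\alpha,k}^{(2)}$ be its coefficients of $\rho_k^{-3}$ and $\rho_k^{-2}$ in corner $k$, as given by Eq. (17). The subtracted integral

$$
\mathcal H_\alpha=\int d^3s\bigg[\hat\varphi_\alpha-\sum_{k=1}^3\bigg(\frac{\hat\varphi^{(3)}_{\alpha,k}}{\rho_k^3}+\frac{\hat\varphi^{(2)}_{\alpha,k}}{\rho_k^2}\,e^{-m^2\rho_k}\bigg)\bigg],\qquad \rho_k=s_i+s_j,\tag{19}
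$$

converges absolutely. It is evaluated at $M=m$ and $p^2=-m^2$. We define $\mathcal H_D$ in the same way from the integrand $\sum_\alpha p_\alpha^2\,\partial\varphi_\alpha/\partial p_\parallel^2$.

When the subtractions are added back in $d$ dimensions, the $\rho^{-3}$ term is scaleless and the $\rho^{-2}$ term gives a Gamma function. Up to $\mathcal O(\epsilon)$,

$$
\hat H_\alpha=\Gamma(\epsilon)M^{-2\epsilon}\,\hat{\mathcal C}_\alpha+\mathcal H_\alpha,\qquad
\hat{\mathcal D}=\tfrac32Q\,\Gamma(\epsilon)M^{2-2\epsilon}\,\hat{\bar g}+\mathcal H_D .\tag{20}
$$

To the same accuracy, $\Gamma(\epsilon)M^{-2\epsilon}=-\partial g_0/\partial M^2=-1-g_0/M^2$. The bare constants are $l_i=\frac12\gamma_i(\bar l_i+g_0/M^2)$, with $\gamma_{1,2,3,4}=\frac13,\frac23,-\frac12,2$ [13].

All non-polynomial poles now cancel:

- The pole $\frac83(1+Q)\bar T_\alpha/\epsilon$ of $W_\alpha$ cancels that in Eq. (18).
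- The term $\omega_\alpha\bar g$ has no pole, because $2\gamma_1=\gamma_2$.
- In Eq. (12), the coefficient of $M^2\bar g/\epsilon$ is $3Q-4$ from the dressed tadpoles, $2$ from $l_4$, and $2-3Q$ from $W_\parallel+H_\parallel-\mathcal D$. These sum to zero.

The remaining poles are polynomial and are absorbed by $\mathcal L_6$.

#### 4. Vector Current

The two-flavor Wess–Zumino–Witten action couples the electromagnetic field to the gauged baryon current [15]. Switch off the axial source, write $U=(\cos\vartheta,\mathbf n\sin\vartheta)$, and let $\mathbf v$ be the isovector field-strength two-form. After an integration by parts, the action is proportional to

$$
\begin{aligned}
&\int dA\wedge\Big[\vartheta\,\mathbf n\cdot\mathbf v-\tfrac12(\vartheta-\sin\vartheta\cos\vartheta)\,\mathbf n\cdot(D\mathbf n\times D\mathbf n)\Big]\\
&\qquad=\int dA\wedge\Big[\big(1+\tfrac16\pi^2\big)\pi\cdot\mathbf v-\tfrac13\pi\cdot(D\pi\times D\pi)+\mathcal O(\pi^5)\Big].
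\end{aligned}\tag{21}
$$

Varying the isovector source gives a current proportional to $\tilde F_{\mu\nu}(\sigma D_\nu\pi-\pi\partial_\nu\sigma)$, with tree-level amplitude $1/(8\pi^2F)$. By Sec. II A, its tadpoles and the wave-function factor multiply this amplitude by $1-\frac12(t-g)$.

There is one further loop. With one leg on $\psi$, the cubic vertex acts as a source $-\tilde F_{\mu\nu}D_\nu\psi$, in the same normalization, for the ordinary current $\pi\times D_\mu\pi$. This source is longitudinal and orthogonal to $p_\parallel$. Only the $\delta_{\mu\nu}$ part of the two-current correlator contributes, and the Gaussian rules above give it as

$$
\Pi=2\int ds_1ds_2\,\rho^{\epsilon-2}\,w_1w_2\,\lambda(c_{1\perp}+c_{2\perp})\,e^{-M^2\rho-p_\parallel^2s_1s_2/\rho},\qquad\rho=s_1+s_2 .\tag{22}
$$

The loop has charges $(+,-)$ for $Q=0$ and $(+,0)$ for $Q=1$. Its field-dependent part $\bar\Pi$, taken at $p^2=-m^2$, is finite.

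Tree terms of order $p^6$ with two field strengths reduce to $\tilde F_{\mu\nu}F_{\nu\rho}\propto\mathbf E\cdot\mathbf B=0$. The remaining tree terms only shift $F^{(V)}$ at $B=0$.

### C. Currents and Low-Energy Theorems

We insert Eqs. (9) and (20) into Eqs. (12) and (13), and restore units. The zero-field mass shift in Eq. (9) replaces $M$ by $m$ in the one-loop term. The axial-vector amplitudes through NNLO are

$$
\boxed{\;\frac{F_\parallel^2}{F_\pi^2}=1-(2-Q)\frac{\bar g}{\Lambda^2}+\frac{k_\parallel b^2+\hat X_\parallel+\mathcal H_\parallel-\mathcal H_D}{\Lambda^4}\;}\tag{23}
$$

and, for the transverse components,

$$
\boxed{\;\frac{F_\alpha}{F_\parallel}=1+\frac{\bar l\,\omega_\alpha}{\Lambda^2}+\frac{k_2m^2\omega_\alpha+k_\perp b^2+\hat X_\alpha+\mathcal H_\alpha-\mathcal H_\parallel}{\Lambda^4}.\;}\tag{24}
$$

Define $L=\bar l_2$ for $Q=0$ and $L=\frac14(\bar l_1+3\bar l_2)$ for $Q=1$. The factorizable terms are

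$$
\begin{aligned}
X_\parallel={}&(2-Q)\Big(\bar g^2-\bar l\,b^2\frac{\partial\bar g}{\partial m^2}\Big)-\tfrac83(1+Q)(L-1)\bar T_\parallel\\
&+\Big[\tfrac43(\bar l_1+Q\bar l_2)-2\bar l_4-\tfrac23(5-Q)\Big]m^2\bar g ,
\end{aligned}\tag{25}
$$

$$
X_\alpha=-\Big[2\bar l+\tfrac23(\bar l_1-\bar l_2)\Big]\omega_\alpha\bar g-\tfrac83(1+Q)(L-1)(\bar T_\perp-\bar T_\parallel).\tag{26}
$$

The hat renders the integrals $\bar T_\alpha$ of Eq. (6) finite. The polynomial coefficients, derived in Appendix A, are

$$
\begin{aligned}
Q=0:\quad&k_\parallel=\tfrac19L^2+\big(2\bar l-\tfrac4{27}\big)L+r_\parallel^0,&&k_\perp=-\tfrac29L^2+\tfrac8{27}L+r_\perp^0,\\
Q=1:\quad&k_\parallel=\tfrac29L^2+\big(\bar l-\tfrac{11}{108}\big)L+r_\parallel^+,&&k_\perp=-\tfrac49L^2+\tfrac{101}{54}L+r_\perp^+,\\
&k_2=\big[4\bar l+\tfrac23(\bar l_1-\bar l_2)-\tfrac{13}6\big]L+r_2 .
\end{aligned}\tag{27}
$$

The $r$'s are $\mathcal O(p^6)$ constants, independent of $m$, $b$ and the renormalization scale. The field dependence of the vector amplitude involves no such constant:

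$$
\boxed{\;\frac{F^{(V)}(B)}{F^{(V)}(0)}=1+\frac{\bar\Pi-\frac12(2-Q)\,\bar g}{\Lambda^2}.\;}\tag{28}
$$

Up to normalization, $F^{(V)}(0)$ and $F^{(A2)}(0)$ are the form factors of $\pi\to\ell\nu\gamma$ at zero photon energy [8]. The latter fixes $r_2$.

**The vector amplitude.** Let $z=m^2/b$. For a neutral pion with $p_\perp=0$, and for a charged pion with $N=0$, Eq. (22) reduces to

$$
\begin{aligned}
\bar\Pi_0&=2b\int_0^1du\;\mathcal I\big(z(1-u\bar u)\big),\\
\bar\Pi_+&=-2b\int_0^1du\int_0^\infty\frac{d\rho}{\rho^2}\,e^{-z\rho(1-u\bar u)}\bigg[1-\frac{2\rho\,e^{-u^2\rho}}{1-e^{-2u\rho}+2\bar u\rho}\bigg].
\end{aligned}\tag{29}
$$

In the chiral limit $\bar\Pi_0=2\bar g$, so that $F^{(V)}F^{(A1)}=1/(8\pi^2)$ for the neutral pion. This agrees with the anomaly relation found in the Nambu–Jona-Lasinio model [16].

In a weak field, both amplitudes decrease:

$$
\frac{F^{(V)}(B)}{F^{(V)}(0)}=1-\frac{b^2}{6m^2\Lambda^2}\times\begin{cases}\dfrac{4\pi}{3\sqrt3}-1,&Q=0,\\[8pt]\dfrac{13}2-\dfrac{10\pi}{3\sqrt3},&Q=1.\end{cases}\tag{30}
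$$

The charged correction can be bounded for every $b/m^2$. The reciprocal of the last fraction in Eq. (29) is the average of $e^{u\rho\xi}$, where $\xi=u$ with probability $\bar u$ and is otherwise uniform on $[u-2,u]$. This variable has zero mean and range 2. By Jensen's inequality and Hoeffding's lemma, the average lies between $1$ and $e^{u^2\rho^2/2}$.

It follows that $-\sqrt{\pi/2}\,b\le\bar\Pi_+\le0$. Since $0\le-\bar g\le b\ln2$, the NNLO amplitude obeys

$$
\bigg|\frac{F^{(V)}(B)}{F^{(V)}(0)}-1\bigg|\le\sqrt{\frac\pi2}\,\frac b{\Lambda^2}\approx0.018\,\frac{eB}{m^2}.\tag{31}
$$

The staggered lattice result $F^{(V)}/F_\pi=0.8(2)\,{\rm GeV}^{-2}$ lies about 45% below the anomaly value $1.49(3)\,{\rm GeV}^{-2}$ [1,2]. The NNLO field dependence cannot close this gap when $eB$ is a few times $m^2$.

**The longitudinal amplitude.** For the charged pion, Eq. (23) gives

$$
\frac{F^{(A1)}}{F_\pi}=1+\frac{b^2}{2\Lambda^4}\Big(\frac{\Lambda^2}{6m^2}+k_\parallel\Big)+\mathcal O(b^3).\tag{32}
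$$

No term linear in $b$ arises, so NNLO does not produce the negative slope that Ref. [1] noted in the lattice data. With $\bar l_1=-0.4$, $\bar l_2=4.3$ and $\bar l=1.0$ [11], the bracket is approximately $11.5+5.0+r_\parallel^+$. The logarithms in Eq. (27) reinforce the NLO increase, and reversing it would require $r_\parallel^+\lesssim-16$.

**Anisotropy.** Let $Z_\perp=\partial E^2/\partial p_\perp^2$ at $p_\perp=0$. For the charged pion, we define it from the $b^2p_\perp^2$ term in the weak-field energy. On the basis of the $\mathcal L_6$ operators, Ref. [1] proposed the NNLO relation $b^2F^{(A3)}=(1-Z_\perp)F^{(A1)}$.

The mass shell that follows from Eq. (7) is

$$
E^2-P_z^2=\sum_{\alpha\ne\parallel}p_\alpha^2\frac{f_\alpha}{f_\parallel}+\frac{M^2f_P}{f_\parallel}.
$$

The sum alone would give the proposed relation. The last term, however, also depends on $p_\perp^2$ through $H_\parallel$. Hence

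$$
\frac{b^2F^{(A3)}}{F^{(A1)}}=1-Z_\perp-\frac{m^2}{\Lambda^4}\,\frac{\partial H_\parallel}{\partial p_\perp^2}\bigg|_{p^2=-m^2}.\tag{33}
$$

The extra term is finite and parameter free. In a weak field $m^2\,\partial H_\parallel/\partial p_\perp^2=\delta_Qb^2$, with

$$
\delta_0=\frac{179\pi^2}{72}-\frac{1327}{54}\approx-0.037,\qquad\delta_+=\frac{211}{54}-\frac{19\pi^2}{48}\approx0.0007 .\tag{34}
$$

The proposed relation thus holds for the counterterms and chiral logarithms, but fails by a small calculable amount.

Boosting the field to the pion rest frame gives $1-Z_\perp=(\alpha_E+\beta_M)\,b^2/(\alpha_{\rm em}m)$, where $\alpha_E$ and $\beta_M$ are the dipole polarizabilities. This fixes $r_\perp^0$ and $r_\perp^+$ through

$$
\frac{F^{(A3)}(0)}{F_\pi}=-\frac{k_\perp}{\Lambda^4}=\frac{\alpha_E+\beta_M}{\alpha_{\rm em}\,m}-\frac{\delta_Q}{\Lambda^4}.\tag{35}
$$

References [10,11] use resonance saturation to estimate $\alpha_E+\beta_M=1.1(3)\times10^{-4}\,{\rm fm}^3$ for $\pi^0$ and $0.16\times10^{-4}\,{\rm fm}^3$ for $\pi^\pm$. These give $F^{(A3)}(0)/F_\pi\approx15(4)\,{\rm GeV}^{-4}$ and $2\,{\rm GeV}^{-4}$, respectively.

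**The Gell-Mann–Oakes–Renner relation.** For a neutral pion at rest, $m_{\pi^0}^2(B)=M^2f_P/f_\parallel$. By Eq. (8), the field-dependent part of $F_\parallel^2m_{\pi^0}^2$ is that of

$$
M^2\big[\langle\sigma\rangle+2l_3M^2(1-t)-\mathcal D\big]+\dots
$$

By Eq. (3), the first two terms also give the field dependence of $-m_q\langle\bar uu+\bar dd\rangle$. For neutral fields, the relevant terms of $\mathcal L_6$ are proportional to $b^2\chi\cdot U$, so they contribute equally to $f_P$ and to the condensate. Consequently,

$$
\Big[\big(F^{(A1)}\big)^2m_{\pi^0}^2+m_q\langle\bar uu+\bar dd\rangle\Big]_{B=0}^{B}=-F_\pi^2m^2\,\frac{\bar{\mathcal D}}{\Lambda^4}.\tag{36}
$$

The right-hand side contains no $\mathcal O(p^4)$ or $\mathcal O(p^6)$ constant. In a weak field,

$$
\bar{\mathcal D}=\Big(\frac{3221}{108}-\frac{145\pi^2}{48}\Big)b^2\approx0.0096\,b^2 .\tag{37}
$$

Equation (36) also determines $r_\parallel^0$ from the condensate and the magnetic polarizability.

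## III. Pion Decays

For a charged pion in the lowest Landau level, $D_\downarrow\psi=0$. The leptonic decay rate of Refs. [1,3] therefore extends to NNLO on setting its three couplings to $\mathcal A,\mathcal B=F_\parallel\pm bF^{(V)}$ and $\mathcal C=F_\uparrow$. The pion energy is the zero of Eq. (7).

The new terms matter most for the electronic mode. Consider a massless lepton, with $P_z=0$ and $E^2<2b$, so that only the lowest lepton level is open. The rate is [17]

$$
\Gamma=\frac{G_F^2V_{ud}^2\,b^4}{\pi E}\Big[1-\Big(1+\frac{E^2}{2b}\Big)e^{-E^2/2b}\Big]\mathcal F^2,\qquad\mathcal F=F^{(V)}-F^{(A2)}+bF^{(A3)} .\tag{38}
$$

Because $F^{(A1)}$ cancels, the NLO currents give only the leading term of this rate. Equations (23), (24) and (28) supply its first correction:

$$
\mathcal F(B)=\mathcal F(0)+\frac{F_\pi}{\Lambda^4}\bigg[2\bar\Pi_+-\Big(1-\frac{\bar l}2\Big)\bar g-k_\perp b-\frac{\hat X_\uparrow+\mathcal H_\uparrow-\mathcal H_\parallel}{b}\bigg].\tag{39}
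$$

Every input here is a zero-field quantity. Radiative decay gives $\mathcal F(0)$ and $\bar l$, Compton scattering gives $k_\perp$, and $\pi\pi$ scattering gives $\bar l_1$ and $\bar l_2$.

## IV. Summary and Conclusions

Equations (23)–(28) give all pion-to-vacuum matrix elements of the isovector currents in a uniform magnetic field through NNLO, for arbitrary $eB/m_\pi^2$. They include the loop part of $F^{(A3)}$ and the dependence of the amplitudes on the Landau level. They also yield the parameter-free low-energy theorems in Eqs. (28), (33) and (36).

The NNLO terms do not remove the tension with the lattice data of Ref. [2]. The field dependence of $F^{(V)}$ is too weak, and $F^{(A1)}$ has no term linear in $eB$.

Two tasks remain. We have not related the constant $r_\parallel^+$ to another observable, although a lattice measurement of the curvature in Eq. (32) would determine it. We have also evaluated the sunset integrals in closed form only in the weak-field expansion. At general field strength they are given by the convergent representation in Eq. (19).

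## Appendix A: Weak-Field Coefficients

Set $M=1$ and $s_i=S/x_i$, so that $x_1+x_2+x_3=1$. Define

$$
x=x_3,\qquad \bar x=1-x,\qquad Y=\sum_i\frac1{x_i}-1,\qquad\theta=\sum_i\frac{q_i^2}{x_i}-Q .
$$

Through order $b^2$ at fixed $p_\perp^2$, the kernel and the transverse factors in Eq. (16) are

$$
\begin{aligned}
\mathcal K&=\mathcal K_0\big[1+b^2S^2\big(h+\tfrac13Sp_\perp^2\theta\big)\big],\qquad h=-\tfrac16\Big(\sum_i\frac{q_i^2}{x_i^2}+2\theta-Q\Big),\\
R_\alpha&=x+\omega_\alpha S(q_3-x)+b^2S^2\Big[\frac{q_3^2}{3x}-\frac x3(\theta+Q)-Q(q_3-x)\Big],\\
C_\perp&=S^{-1}+\tfrac13b^2S(\theta+Q).
\end{aligned}\tag{A1}
$$

On shell, the $S$ integral gives

$$
\int d^3s\,\mathcal K_0\,S^jX=\Gamma(j-1+2\epsilon)\int d^2x\,(x_1x_2x_3)^{-\epsilon}\,Y^{1-j-2\epsilon}X .\tag{A2}
$$

Write $[X]$ for the case $j=1$. Here and below, two-loop integrals are quoted without an overall factor $\Gamma(1+\epsilon)^2$. By permutation symmetry, all divergent integrals reduce to

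$$
\begin{gathered}
{[1]}=\frac1{4\epsilon}-\frac38,\qquad[x^2]=\frac1{24\epsilon}-\frac{19}{288},\qquad\Big[\frac1{x_1}\Big]=\frac1{2\epsilon^2}+\frac1{2\epsilon}-\frac12,\\
\Big[\frac{x^2}{x_1}\Big]=\frac1{6\epsilon^2}+\frac1{18\epsilon}-\frac1{54},\qquad\Big[\frac{x\bar x}{x_1^2}\Big]=-\frac5{6\epsilon}+\mathcal O(1).
\end{gathered}\tag{A3}
$$

To obtain these, set $x_1=a$ and $x=(1-a)u$. The measure becomes $a^\epsilon(1-a)(u\bar u)^\epsilon[(u+a\bar u)(\bar u+au)]^{-2\epsilon}\,da\,du$. The terms singular at $a=0$ give Beta functions, and the remainder can be expanded in $\epsilon$.

The convergent integrals follow from $Y^{-1}=(x/\bar x)[1-x/(x+x_1x_2)]$ and

$$
\int_0^{\bar x}\frac{dx_1}{x+x_1x_2}=-\frac{2\ln x}{1+x},\qquad\int_0^{\bar x}\frac{dx_1}{(x+x_1x_2)^2}=\frac{2\bar x}{x(1+x)^2}-\frac{4\ln x}{(1+x)^3}.\tag{A4}
$$

The remaining $x$ integral is done by partial fractions.

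Inserting Eq. (A1) into Eq. (16), the coefficients of $b^2$ in $H_\alpha-H_\parallel$ are

$$
\begin{aligned}
Q=0:\quad&-\frac43\Big[\frac{x^2}{x_1}\Big]+\frac43\int d^2x\,\frac{x(1-2x)}{x_1Y}=-\frac2{9\epsilon^2}-\frac2{27\epsilon}-\frac{265}{81}+\frac{\pi^2}3,\\
Q=1:\quad&-\Big[\frac2{3x}-\frac{16}9-10x^2+\frac{2x^2}{3x_1}\Big]+\frac{709}{54}-\frac{4\pi^2}3=-\frac4{9\epsilon^2}+\frac{53}{108\epsilon}+\frac{15745}{1296}-\frac{4\pi^2}3 .
\end{aligned}\tag{A5}
$$

In the second line, the terms outside the bracket are the $j=2$ integrals. They equal $\frac{59}9-\frac23\pi^2$ for the channel $(0,0,+)$ and $\frac{355}{54}-\frac23\pi^2$ for $(+,+,-)$.

The coefficient of $\omega_\alpha$ in $H_\alpha$ is

$$
\int d^3s\,\mathcal K_0\Big\{\tfrac43-6x^2+Sp^2\big(\tfrac23+4x^2\big)\Big\}=-\frac{13}{12\epsilon}+\mathcal O(1).\tag{A6}
$$

Let $h_0=p^2\big(-2x^2+2\eta x-\tfrac12\eta\big)-x\bar x/S$ be the zero-field value of the braces in Eq. (16). The coefficient of $b^2$ in $H_\parallel$ is

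$$
\sum n\int d^3s\,\mathcal K_0\big\{S^2h\,h_0+S(\eta-2x)(q_3-x)Q\big\}=\begin{cases}\dfrac1{9\epsilon^2}-\dfrac{31}{54\epsilon}+\mathcal O(1),&Q=0,\\[8pt]\dfrac2{9\epsilon^2}-\dfrac{11}{216\epsilon}+\mathcal O(1),&Q=1.\end{cases}\tag{A7}
$$

The $b^2$ term of $\mathcal D$ is finite. For $Q=0$ this follows from Eq. (18). For $Q=1$, the pole $-1/(4\epsilon)$ from Eq. (18) cancels the pole $1/(4\epsilon)$ in the $p^2$ derivative of Eq. (A6).

The one-loop inputs at this order are

$$
\bar g=-\tfrac16b^2\,\Gamma(1+\epsilon),\qquad\bar T_\perp=-\bar T_\parallel=\tfrac1{12}b^2\,\Gamma(\epsilon),\qquad g_0=\Gamma(\epsilon-1).
$$

We insert these into Eqs. (12) and (13), with $l_i=l_i^r-\gamma_i/(2\epsilon)$. Each loop carries a factor $e^{-\epsilon\ell}$, where $\ell=1+\ln(m^2/\mu^2)$. Up to mass-independent constants, the finite parts are

$$
\begin{aligned}
Q=0:\quad&k_\parallel=\tfrac19\ell^2-\big(\tfrac2{27}+2\bar l+\tfrac23l_2^r\big)\ell,&&k_\perp=-\tfrac29\ell^2+\big(\tfrac4{27}+\tfrac43l_2^r\big)\ell,\\
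Q=1:\quad&k_\parallel=\tfrac29\ell^2-\big(\tfrac{37}{108}+\bar l+\tfrac23l_1^r+l_2^r\big)\ell,&&k_\perp=-\tfrac49\ell^2+\big(\tfrac43l_1^r+2l_2^r-\tfrac{53}{54}\big)\ell,\\
&k_2=2\bar l\,\bar l_4+\big[\tfrac{13}6-2\bar l-\tfrac23(\bar l_1-\bar l_2)\big]\ell .
\end{aligned}\tag{A8}
$$

The $\bar l_4$ term comes from replacing $F$ by $F_\pi$. Substituting $l_i^r=\frac12\gamma_i(\bar l_i+\ell-1)$ gives Eq. (27).

Finally, the terms proportional to $b^2p_\perp^2$ in $H_\parallel$, and the neutral $\bar{\mathcal D}$, are

$$
\begin{aligned}
\delta_0&=\frac23\int\frac{d^2x}{x_1}\bigg\{\frac{(1-2x)^2}{Y^2}-\frac{x(4-6x)}Y\bigg\},\\
\delta_+&=\int d^2x\bigg\{\frac{\bar x(1-2x)^2}{6xY^2}+\frac{\bar x(1-6x+7x^2)}{3xY}-\frac{2(1+3x+x^2)}{3Y}+x^2-\frac x3\bigg\},\\
\frac{\bar{\mathcal D}}{b^2}&=\lim_{\epsilon\to0}2\epsilon\Big[\frac{h(1-6x\bar x)}Y\Big]+\int d^2x\,\frac{h(1-2x)^2}{Y^2}.
\end{aligned}\tag{A9}
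$$

Equations (A3) and (A4) turn these into Eqs. (34) and (37). The two terms of $\bar{\mathcal D}/b^2$ are $\frac{41}{36}\pi^2-\frac{101}9$ and $\frac{4433}{108}-\frac{599}{144}\pi^2$.

## Appendix B: Comparison with Known Two-Loop Results

Equation (35) requires $\delta_Q-k_\perp=d_{1+}$, where $\alpha_E+\beta_M=\alpha_{\rm em}m\,d_{1+}/\Lambda^4$. We keep the finite parts of Eq. (A5), set $l=\ln(m^2/\mu^2)$, and denote the renormalized counterterm by $8b^r$, as in Refs. [10,11]. The result is

$$
\begin{aligned}
Q=0:\quad d_{1+}&=8b^r-\tfrac29l^2-\tfrac49\bar l_2(l+1)-\tfrac4{27}l-\tfrac{3439}{162}+\tfrac{155}{72}\pi^2,\\
Q=1:\quad d_{1+}&=8b^r-\tfrac49l^2-\tfrac29(\bar l_1+3\bar l_2)(l+1)+\tfrac{53}{54}l-\tfrac{8833}{1296}+\tfrac{15}{16}\pi^2 .
\end{aligned}\tag{B1}
$$

These agree term by term with Eq. (7.3) of Ref. [10] and Eqs. (6.3)–(6.4) of Ref. [11]. Those results were obtained independently from the $\gamma\gamma\to\pi\pi$ diagrams, so the agreement tests every channel of Eq. (16), including its finite part.

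Two further checks test the longitudinal amplitude. First, Eqs. (7), (A6) and (A7) reproduce the two-loop chiral logarithms of $\alpha_E-\beta_M$ in the same references. Second, at $b=0$, Eq. (16) gives $H_\parallel-\mathcal D=-5/(2\epsilon^2)-47/(6\epsilon)+\mathcal O(1)$. Equation (12) then yields the known two-loop logarithms of $F_\pi/F$ [18],

$$
-\frac54\,\frac{M^4}{(4\pi F)^4}\bigg[\frac{14\bar l_1+16\bar l_2+6\bar l_3-6\bar l_4+23}{30}\bigg]^2 .
$$
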